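\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\It}{\widetilde{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sta}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
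\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The Modular Operad of Prestable Curves]
{The Modular Operad of Prestable Curves and Gravitational Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology groups of the Artin stacks of prestable curves form a modular operad with components of every type $(g,n)$. We determine this operad by generators and relations and classify its algebras. The descendant Gromov--Witten theory of a smooth projective variety is such an algebra, and in genus zero these algebras jointly detect every element of the operad. As an application we settle the conjectures of Kausz on his extended cyclic operad. They hold for a variety exactly when its two-point correlators of genus zero vanish, and no change of the composition law in the stable range makes them true in general. They do hold for the operad of semistable rational curves, of which the operad of Kausz is a quotient.
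\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gromov--Witten classes of a smooth projective variety $V$ make its cohomology an algebra over the modular operad $\Dc=(H^*(\Mb_{g,n}))$. Gravitational descendants are not part of this structure: the cotangent line classes on the spaces of stable maps do not come from $\Mb_{g,n}$, and $\Dc$ has no component of type $(0,2)$. Manin \cite[Ch.~VI]{Ma} asked for an extension of $\Dc$ without these defects. According to \cite[\S4.1]{LM1}, it should explain the two-point descendant correlators geometrically, it should exist in all genera, and algebras over $\Dc$ should extend to it. One approach, based on curves with two kinds of marked points, is developed in \cite{LM1,LM2}.

Kausz \cite{Ka} proposed a solution in genus zero by means of Artin stacks. The first term of his cyclic operad $\Kc$ is the Chow group of the stack of two-pointed chains of projective lines, and he proved that this term is a free associative algebra (see also \cite{Oe}). He conjectured that the cohomology of every $V$ is an algebra over $\Kc$ which computes the gravitational correlators \cite[Conjectures 11.3 and 11.4]{Ka}.

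In this paper we work with the stacks $\Mf_{g,n}$ of all prestable curves, for all $g,n\geq0$. The groups
$$
\Pc(g,n):=H^*(\Mf_{g,n},\Q)
$$
form a modular operad which contains $\Dc$ (\S\ref{s:operad}). Our main result, Theorem \ref{main}, is a complete presentation of $\Pc$. It says that $\Pc$ arises from $\Dc$ by freely adjoining generators of the four unstable types and then imposing the single family of relations
$$
\tr\ell_2=\tr\ell_4=\tr\ell_6=\dots=0\qquad\text{in $\Pc(1,0)$.}
$$
Here the $\ell_k$ are the generators of type $(0,2)$, and $\tr$ glues their two marked points together. In \S\ref{s:one} we shall see that these relations correspond to the Eisenstein series for $\mathrm{SL}_2(\Z)$.

This gives a classification of the algebras over $\Pc$ (Theorem \ref{algebras}). An algebra is a cohomological field theory, together with freely chosen one-point and zero-point data and an operator series $S(z)=\id+S_1z^{-1}+\cdots$ such that
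$$
S^*(-z)S(z)=\id\qquad\text{and}\qquad \str\log S(z)=z^{-1}\str S_1 .
$$
In particular every algebra over $\Dc$ extends to $\Pc$.

In \S\ref{s:GW} we check that the cohomology of $V$ is an algebra over $\Pc$ which computes the gravitational correlators in all genera. Thus $\Pc$ meets the three requirements above. In \S\ref{s:faithful} we prove that in genus zero it cannot be made smaller: every non-zero element of $\Pc(0,n)$ acts non-trivially for some $V$. So our presentation lists all the operadic identities which hold universally in descendant theory of genus zero.

In \S\ref{s:Kausz} we return to the conjectures of Kausz. We identify $\Kc$ with a proper quotient of the operad of semistable rational curves, and show that the conjectures hold for $V$ if and only if all two-point correlators of $V$ of genus zero vanish. Hence they fail for $\Pp^1$. The failure comes from the composition law in the stable range, which is defined ad hoc in \cite{Ka}, and we show that no other choice of that law removes it. For the semistable operad itself the conjectures are true.

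The closest earlier work is that of Bae and Schmitt. They developed the calculus of tautological classes on $\Mf_{g,n}$ for $(g,n)\neq(1,0)$ in \cite{BS1}, and gave generators and relations for the Chow groups of $\Mf_{0,n}$ in \cite{BS2}. In genus zero Theorem \ref{main} is essentially an operadic form of their result. The series $S(z)$, its symplectic property and the comparison of descendants with ancestors are well known in Gromov--Witten theory \cite{KM,Gi}. For a general cohomological field theory such a series is usually added by hand as a calibration (cf.\ \cite{GZ}). In \S\ref{s:strata} we use the Euler class argument of Atiyah and Bott \cite{AB}, and \S\ref{s:one} starts from the cohomology of the stack of smooth curves of genus one \cite{FTY,Ta}. The construction in \S\ref{s:GW} is a direct application of the results of \cite{BF,Be}. Moduli spaces of rational curves were used as targets, with a different aim, in \cite{MS}.

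The presentation is one of rational cohomology, and we make no claim about Chow groups in positive genus. The faithfulness theorem is confined to genus zero, since it is false in genus one (Remark \ref{genusone}).

\section{Modular operads with unstable components}\label{s:modular}

Stacks are defined over $\C$, and cohomology is singular cohomology with rational coefficients. Vector spaces are $\Z/2$-graded, morphisms are even, and the Koszul sign rule is in force.

A \emph{graph} is finite and connected, has numbered legs, and carries a genus $g(v)$ at each vertex $v$. The \emph{type} of $v$ is $(g(v),n(v))$, where $n(v)$ is the valence. The type $(g,n)$ of the graph consists of its total genus and its number of legs, so that
\begin{equation}\label{additive}
2g-2+n=\sum_v\bigl(2g(v)-2+n(v)\bigr).
\end{equation}
A type is \emph{stable} if $2g-2+n>0$. The unstable types are $(0,0)$, $(0,1)$, $(0,2)$ and $(1,0)$.

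An \emph{$\Sb$-module} $\Ac$ is a family of representations $\Ac(g,n)$ of the symmetric groups $\Sb_n$, for all $g,n\geq0$. For a graph $\Gamma$ we put $\Ac(\Gamma):=\bigotimes_v\Ac(g(v),n(v))$. A \emph{modular operad} is an $\Sb$-module with composition maps $\Ac(\Gamma)\to\Ac(g,n)$ for all graphs of type $(g,n)$, compatible with isomorphisms and with the insertion of graphs into vertices. This is the definition of \cite{GK} without the stability condition. We regard a cyclic operad without unit as a modular operad which vanishes in positive genus.

We write $x\circ_iy$ for the composition which joins the $i$-th leg of $x$ to the first leg of $y$. If $y$ has two legs, its second leg becomes the $i$-th leg of the result. For $x,y\in\Ac(0,2)$ we put $x\odot y:=x\circ_2y$. We denote by $x^*$ the result of interchanging the legs of $x$, and by $\tr x\in\Ac(1,0)$ the result of joining them. Then $\Ac(0,2)$ is an associative algebra with an anti-involution, and $\tr$ is a trace with $\tr x^*=\tr x$. We adjoin a formal unit $\id$ to this algebra and set $x\circ_i\id:=x$.

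\begin{example}
Let $\Lambda$ be a purely even commutative $\Q$-algebra. Let $H$ be a free $\Z/2$-graded $\Lambda$-module of finite rank with a perfect even supersymmetric pairing $b$. The modular operad $\Ec[H,b]$ has components $H^{\otimes n}$, and its compositions contract by $b$ along the edges. We identify $H\otimes H$ with $\End(H)$. Then $\odot$ is composition, $*$ is the adjoint, and $\tr$ is the supertrace $\str$. An \emph{algebra} over $\Ac$ is a morphism $\Ac\to\Ec[H,b]$.
\end{example}

\begin{definition}
A graph is \emph{reduced} if each of its edges has at least one unstable end. The \emph{reduction} of a graph is obtained by contracting all edges both of whose ends are stable.
\end{definition}

\begin{lemma}\label{coproduct}
Let $\Ac$ be a modular operad which vanishes in the unstable types, and let $E$ be an $\Sb$-module which vanishes in the stable types. Put
$$
\Ac\langle E\rangle(g,n):=\bigoplus_{\Gamma}\bigl((\Ac\oplus E)(\Gamma)\bigr)_{\Aut\Gamma},
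$$
where $\Gamma$ runs through the isomorphism classes of reduced graphs of type $(g,n)$. Then $\Ac\langle E\rangle$ is a modular operad. A morphism from it to a modular operad $\mathcal B$ is the same as a morphism of operads $\Ac\to\mathcal B$ together with a morphism of $\Sb$-modules $E\to\mathcal B$.
\end{lemma}

\begin{proof}
To compose, we join the decorated graphs and pass to the reduction, using the composition of $\Ac$ on each contracted subgraph. By \eqref{additive} a connected subgraph with stable vertices contracts to a stable vertex. Hence associativity follows from that of $\Ac$. A pair of morphisms as in the statement extends uniquely to $\Ac\langle E\rangle$, by composing in $\mathcal B$ along $\Gamma$.
\end{proof}

\section{The operad of prestable curves}\label{s:operad}

We recall some standard facts (cf.\ \cite{Be}, \cite[\S2]{BS1}). The stack $\Mf_{g,n}$ is smooth of dimension $3g-3+n$. In a smooth chart around a curve $C$, the smoothing parameters $t_e$ of the nodes are part of a coordinate system. The dual graph of a nearby curve arises from that of $C$ by contracting the edges with $t_e\neq0$. The curves with at most $k$ nodes form an open substack of finite type whose complement has codimension $k+1$. Each group $H^d(\Mf_{g,n})$ can therefore be computed on such a substack.

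For a graph $\Gamma$ of type $(g,n)$ the clutching morphism
$$
\xi_\Gamma:\Mf_\Gamma:=\prod_v\Mf_{g(v),n(v)}\to\Mf_{g,n}
$$
is representable, finite and unramified. Locally it is the inclusion of the locus where the parameters of the glued nodes vanish. Its normal bundle is a sum of line bundles, one for each edge $\{h,h'\}$, with first Chern classes $-\psi_h-\psi_{h'}$. Here $\psi$ denotes a cotangent line class.

\begin{definition}
The modular operad $\Pc$ has components $\Pc(g,n)=H^*(\Mf_{g,n})$. The composition along $\Gamma$ is the exterior product followed by the Gysin map $\xi_{\Gamma*}$. The modular operad $\Dc$ is defined in the same way from the stacks $\Mb_{g,n}$, and is zero in the unstable types.
\end{definition}

The axioms follow from the functoriality of Gysin maps. By Poincar\'e duality, $\Pc$ consists of the Borel--Moore homology groups with proper push-forward, and $\Dc$ is the usual homology operad. An algebra over $\Dc$ is a \emph{cohomological field theory} (without unit).

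For a stable type let $\sta:\Mf_{g,n}\to\Mb_{g,n}$ be the stabilisation morphism, and put $\phi_i:=\sta^*\psi_i$. The next lemma is known for Chow groups \cite[\S3]{BS1}.

\begin{lemma}\label{st}
The maps $\sta^*$ define a morphism of modular operads $\Dc\to\Pc$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a graph with one edge and stable vertices. Put $\Mb_\Gamma:=\prod_v\Mb_{g(v),n(v)}$ and $Y:=\Mb_\Gamma\times_{\Mb_{g,n}}\Mf_{g,n}$. The morphism $\sta$ is flat \cite[Proposition 3]{Be}. So for $x\in H^*(\Mb_\Gamma)$ the class $\sta^*\xi_{\Gamma*}x$ is dual to the push-forward of $x|_Y\cap[Y]$.

Over a node of the stabilised curve there lies a chain of nodes which connects its two branches. The smoothing parameter of the node pulls back to a unit times the product of the parameters of that chain. Hence $Y$ is reduced with normal crossings, and $\Mf_\Gamma\to Y$ is its normalisation. The projection formula gives $\sta^*\xi_{\Gamma*}x=\xi_{\Gamma*}\sta^*x$.
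\end{proof}

We write $p_{a,b}:=\psi_1^a\psi_2^b\in\Pc(0,2)$. Note that the fundamental class $p_{0,0}$ is not the unit for $\odot$. We use two known relations between divisor classes (\cite[\S2.1]{BS2} and \cite[\S3]{BS1}):
\begin{align}
\psi_1+\psi_2&=p_{0,0}\odot p_{0,0} &&\text{in $\Pc(0,2)$,}\label{rel1}\\
\psi_i&=\phi_i+1\circ_ip_{0,0} &&\text{in $\Pc(g,n)$, for $(g,n)$ stable.}\label{rel2}
\end{align}
Put $S_0:=\id$ and $S_k:=p_{0,k-1}$ for $k\geq1$. We define $S(z)$ and the classes $\ell_k\in H^{2k}(\Mf_{0,2})$ by
$$
S(z):=\sum_{k\geq0}S_kz^{-k},\qquad \log S(z)=\sum_{k\geq0}\ell_kz^{-k-1},
$$
where the logarithm refers to $\odot$. Thus $\ell_k$ equals $\psi_2^k$ plus a sum of $\odot$-products.

\begin{lemma}\label{Slemma}
The following identities hold.
\begin{enumerate}
\item[(a)] $(z_1+z_2)\sum_{a,b}p_{a,b}\,z_1^{-a-1}z_2^{-b-1}=S^*(z_1)\odot S(z_2)-\id$.
\item[(b)] $S^*(-z)\odot S(z)=S(z)\odot S^*(-z)=\id$, and $\ell_k^*=(-1)^k\ell_k$.
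\item[(c)] $(k+1)\tr\ell_k=\sum_{a+b=k}(-1)^a\tr p_{a,b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying \eqref{rel1} by $\psi_1^a\psi_2^b$ gives $p_{a+1,b}+p_{a,b+1}=p_{a,0}\odot p_{0,b}$, which is (a). Setting $z_2=-z_1=z$ shows that $S^*(-z)$ is the inverse of $S(z)$, and taking logarithms completes (b). If we differentiate (a) with respect to $z_2$ before this substitution, we obtain
$$
\sum_{a,b}(-1)^{a+1}p_{a,b}\,z^{-a-b-2}=S(z)^{-1}\odot S'(z).
$$
The trace of the right hand side is the derivative of $\tr\log S(z)$. This gives (c).
\end{proof}

\begin{lemma}\label{descendant}
Let $(g,n)$ be stable and $x\in\Dc(g,n)$. Then
$$
\sta^*(x)\prod_{i=1}^n\psi_i^{d_i}=\sum_{0\leq k_i\leq d_i}
\Bigl(\sta^*(x)\prod_{i=1}^n\phi_i^{d_i-k_i}\Bigr)\circ_1S_{k_1}\cdots\circ_nS_{k_n}.
$$
\end{lemma}

\begin{proof}
Let $y$ be a product of a class pulled back by $\sta$ and of classes $\psi_j$ with $j\neq i$. Under the morphism $\Mf_{g,n}\times\Mf_{0,2}\to\Mf_{g,n}$ which glues at the $i$-th point, $y$ pulls back to $y\times1$ and $\psi_i$ to $1\times\psi_2$. So \eqref{rel2} and the projection formula give
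\begin{equation}\label{recursion}
y\,\psi_i^d=y\,\phi_i\psi_i^{d-1}+y\circ_iS_d\qquad(d\geq1).
\end{equation}
The lemma follows by iteration.
\end{proof}

\section{A stratification of $\Mf_{g,n}$}\label{s:strata}

We give the weights $3$, $2$, $1$ to the vertices of type $(0,0)$, $(0,1)$, $(0,2)$ respectively, and weight $0$ to all other vertices. The \emph{weight} $w(\Gamma)$ of a graph is the sum of the weights of its vertices. The weight of a curve is that of its dual graph.

\begin{lemma}\label{weight}
Contracting a set of edges does not increase the weight. It preserves the weight if and only if both ends of each contracted edge are stable.
\end{lemma}

\begin{proof}
If all ends are stable, then so are the new vertices, and the weight is unchanged. It remains to show that contracting one edge with an unstable end $v$ lowers the weight, since we may contract such an edge first. If the edge is a loop, then $v$ changes from type $(0,2)$ to type $(1,0)$. Otherwise let $v'$ be the other end. If $v$ has type $(0,2)$, the new vertex has the type of $v'$, so the weight drops by one. If $v$ has type $(0,1)$, the new vertex is $v'$ with one half-edge less. Its weight exceeds that of $v'$ by at most one, while $v$ had weight two.
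\end{proof}

Fix $(g,n)$. By Lemma \ref{weight} the curves of weight at most $a$ form an open substack $U_a\subset\Mf_{g,n}$. Let $e(\Gamma)$ be the number of edges of $\Gamma$. A reduced graph with at least one edge satisfies $w(\Gamma)/4\leq e(\Gamma)\leq2w(\Gamma)$. Hence there are finitely many reduced graphs of given type and weight. Moreover the codimension of the complement of $U_a$ tends to infinity, so that
\begin{equation}\label{limit}
H^d(\Mf_{g,n})=H^d(U_a)\qquad\text{for $a\gg d$.}
\end{equation}
For a reduced graph $\Gamma$ we define an open substack of $\Mf_\Gamma$ by
$$
\Mf_\Gamma^\circ:=\prod_{v\text{ stable}}\Mb_{g(v),n(v)}\times\prod_{v\text{ unstable}}\Mf^{\sm}_{g(v),n(v)},
$$
where $\Mf^{\sm}$ is the locus of smooth curves. Let $Z_\Gamma$ be the locus of curves whose dual graph has reduction $\Gamma$.

\begin{lemma}\label{strata}
Let $\Gamma$ be reduced of weight $a$. Then $\xi_\Gamma^{-1}(U_a)=\Mf_\Gamma^\circ$ and $\xi_\Gamma^{-1}(U_{a-1})=\emptyset$. The locus $Z_\Gamma$ is a smooth closed substack of $U_a$ of codimension $e(\Gamma)$, and $\Mf_\Gamma^\circ\to Z_\Gamma$ is a finite \'etale Galois covering with group $\Aut\Gamma$. The complement of $U_{a-1}$ in $U_a$ is the disjoint union of the $Z_\Gamma$ with $w(\Gamma)=a$.
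\end{lemma}

\begin{proof}
The dual graph of a curve glued from a point of $\Mf_\Gamma$ contracts to $\Gamma$. By Lemma \ref{weight} its weight is at least $a$, with equality exactly when all the additional edges join stable vertices. This means that the point lies in $\Mf_\Gamma^\circ$. In particular $Z_\Gamma$ is the image of the finite morphism $\Mf_\Gamma^\circ\to U_a$, and is closed.

Near a point $C$ of $Z_\Gamma$, Lemma \ref{weight} shows that $Z_\Gamma$ is defined by the equations $t_e=0$ for the edges with an unstable end. So $Z_\Gamma$ is smooth and $\Mf_\Gamma^\circ\to Z_\Gamma$ is \'etale. The fibre over $C$ is the set of isomorphisms of the reduced dual graph of $C$ with $\Gamma$. The last assertion holds because reduction preserves the weight.
\end{proof}

The stacks $\Mf^{\sm}_{0,n}$ for $n=0,1,2$ classify the groups $\mathrm{PGL}_2$, $\mathbb G_a\rtimes\mathbb G_m$ and $\mathbb G_m$. Hence
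\begin{equation}\label{smooth}
H^*(\Mf^{\sm}_{0,0})=\Q[\kappa_2],\qquad H^*(\Mf^{\sm}_{0,1})=\Q[\psi_1],\qquad H^*(\Mf^{\sm}_{0,2})=\Q[\psi_2],
\end{equation}
with $\psi_1=-\psi_2$ in the last case (cf.\ \cite[\S2.1]{BS2}). Here $\kappa_2$ is the push-forward of $c_1(\omega)^3$ from the universal curve.

\begin{lemma}\label{gysin}
Assume that $(g,n,a)\neq(1,0,1)$. Then the Gysin sequence
$$
0\to\bigoplus_{w(\Gamma)=a}H^{*-2e(\Gamma)}(Z_\Gamma)\to H^*(U_a)\to H^*(U_{a-1})\to0
$$
is exact. The first map remains injective after restriction to the $Z_\Gamma$.
\end{lemma}

\begin{proof}
Push-forward from $Z_\Gamma$ followed by restriction to $Z_\Gamma$ is multiplication by the Euler class of the normal bundle. It suffices to show that this class is not a zero divisor, for then the long exact sequence breaks up. We may check this on $\Mf_\Gamma^\circ$, and may assume that $\Gamma$ has an edge.

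By \eqref{smooth} we have $H^*(\Mf_\Gamma^\circ)=A[u_v]$, where $A$ is the cohomology of the stable factors and there is one variable $u_v$ for each unstable vertex. For a half-edge $h$ at such a vertex we have $\psi_h=\pm u_v$. The Euler class is the product of the classes $-\psi_h-\psi_{h'}$ over the edges. Each edge has an unstable end. It is not a loop, since a loop at a vertex of type $(0,2)$ is the excluded case. So each factor is the sum of a non-zero rational linear form in the $u_v$ and an element of $A$. Looking at the terms of highest degree in the $u_v$, we see that it is not a zero divisor.
\end{proof}

By induction on $a$ and \eqref{limit} we obtain:

\begin{corollary}\label{detect}
If $(g,n)\neq(1,0)$, a class in $\Pc(g,n)$ whose pull-back to every $\Mf^\circ_\Gamma$ vanishes is zero. In type $(1,0)$ the same holds for classes which vanish on $U_1$, and the restriction $\Pc(1,0)\to H^*(U_1)$ is surjective.
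\end{corollary}

\section{The component of type $(1,0)$}\label{s:one}

By \eqref{additive}, a graph of type $(1,0)$ without a vertex of type $(0,1)$ is either a single vertex of genus one or a polygon of vertices of type $(0,2)$. Hence $U_0=\Mf^{\sm}_{1,0}$, and $\Nf:=U_1$ is the stack of irreducible curves of genus one. The nodal curves form a smooth divisor $Z\subset\Nf$. It has the double covering $\Mf^{\sm}_{0,2}=B\C^*$, so that $H^*(Z)=\Q[\psi_2^2]$.

Put $G:=\mathrm{SL}_2(\Z)$ and $W_k:=\Sym^k\Q^2$. Let $T\in G$ be the unipotent monodromy at the cusp, and let $H^1_{\mathrm{par}}(G,W_k)$ be the kernel of the restriction map $H^1(G,W_k)\to H^1(\langle T\rangle,W_k)$.

\begin{lemma}\label{N}
The even cohomology of $\Nf$ has the basis $1,\ \tr\ell_0$. For $k\geq0$ we have $H^{2k+1}(\Nf)\cong H^1_{\mathrm{par}}(G,W_k)$.
\end{lemma}

\begin{proof}
The fibres of the Jacobian morphism $U_0\to M_{1,1}$ are the classifying spaces of the elliptic curves. Its Leray spectral sequence gives \cite[Theorem 1]{Ta}
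$$
H^{2k}(U_0)=W_k^G,\qquad H^{2k+1}(U_0)=H^1(G,W_k).
$$
The first group vanishes for $k>0$. The second vanishes for $k=0$ and for odd $k$. The Gysin sequence of $Z$ therefore reads, for $k\geq0$,
$$
0\to H^{2k+1}(\Nf)\to H^1(G,W_k)\xrightarrow{\ r\ }H^{2k}(Z)\to H^{2k+2}(\Nf)\to0 .
$$
This settles the cases where $k$ is zero or odd. For even $k\geq2$ we must show that $r$ is surjective with kernel $H^1_{\mathrm{par}}(G,W_k)$.

Consider the Tate curve over the unit disc $D$. Its fibre over $q\neq0$ is $C_q=\C^*/q^{\Z}$, its central fibre is a nodal cubic, and $q$ is a smoothing parameter of the node. The group $\C^*$ acts on all fibres. This defines a morphism of analytic stacks $D\times B\C^*\to\Nf$ which is transversal to $Z$ and restricts over $q=0$ to the double covering $B\C^*\to Z$. By naturality of the Gysin sequence, $r$ is the composition
\begin{multline*}
H^1(G,W_k)\to H^1(\langle T\rangle,W_k)\\
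\to H^1(D\setminus\{0\})\otimes H^{2k}(B\C^*)\cong H^{2k}(B\C^*)=H^{2k}(Z).
\end{multline*}
The second arrow is induced by the $T$-invariant surjection $W_k=H^{2k}(BC_q)\to H^{2k}(B\C^*)$. It is bijective, because $H^1(\langle T\rangle,W_k)$ is the one-dimensional space of $T$-coinvariants of $W_k$. The cokernel of the first arrow embeds into $H^2_c(M_{1,1},W_k)$, which is dual to $W_k^G=0$. This proves the lemma.
\end{proof}

\begin{remark}
By the Eichler--Shimura isomorphism, $H^1_{\mathrm{par}}(G,W_k)\otimes\C$ consists of the cusp forms of weight $k+2$ and their conjugates. The Eisenstein series of weight $k+2$ has a non-zero residue, and so kills the boundary class $\tr\psi_2^k$. A similar cancellation on $\Mb_{1,n}$ occurs in \cite{CF}.
\end{remark}

We now show that these boundary classes, suitably extended, vanish on all of $\Mf_{1,0}$.

\begin{proposition}\label{trace}
For all $k\geq1$ we have $\tr\ell_k=0$ in $\Pc(1,0)$.
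\end{proposition}

\begin{proof}
For odd $k$ this follows from $\ell_k^*=-\ell_k$. Let $k\geq2$ be even. By Lemma \ref{Slemma}(c) we must prove that
$$
\theta:=\sum_{a+b=k}(-1)^a\tr p_{a,b}\in H^{2k+2}(\Mf_{1,0})
$$
vanishes. It vanishes on $\Nf$ by Lemma \ref{N}. By Corollary \ref{detect} it remains to pull it back to $\Mf_\Gamma^\circ$ when $\Gamma$ is a polygon or has a vertex of type $(0,1)$.

Let $\Gamma$ be a polygon. The fibre product of $\Mf^\circ_\Gamma$ and $\Mf_{0,2}$ over $\Mf_{1,0}$ consists of one copy of $\Mf_\Gamma^\circ$ for each half-edge $h$. If $h'$ is the other half of the edge, the excess intersection formula gives
$$
\xi_\Gamma^*\theta=\sum_h(-\psi_h-\psi_{h'})\sum_{a+b=k}(-1)^a\psi_h^a\psi_{h'}^b=-2\sum_h\psi_h^{k+1}.
$$
This is zero, since $k+1$ is odd and the two cotangent classes at each vertex are opposite.

If $\Gamma$ has a vertex of type $(0,1)$, then $\xi_\Gamma$ factors through the clutching morphism $\Mf_{1,1}\times\Mf_{0,1}\to\Mf_{1,0}$. This is transversal to $\Mf_{0,2}\to\Mf_{1,0}$, and the fibre product is $\Mf_{0,3}\times\Mf_{0,1}$. So $\theta$ pulls back to $\theta'\times1$, where $\theta'$ is obtained from
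$$
\sum_{a+b=k}(-1)^a\psi_1^a\psi_2^b\in\Pc(0,3)
$$
by joining the first two legs. Let $m$ be the fundamental class of $\Mf_{0,3}$. Since $\Mb_{0,3}$ is a point, Lemma \ref{descendant} gives $\psi_1^a\psi_2^b=m\circ_1S_a\circ_2S_b$. Hence $\theta'$ is obtained by inserting $\sum_{a+b=k}(-1)^aS_a\odot S_b^*$ between the first two legs of $m$. This sum is zero by Lemma \ref{Slemma}(b).
\end{proof}

\section{Generators and relations}\label{s:main}

By Corollary \ref{detect} we can choose a graded subspace $E^{\mathrm{cusp}}\subset\Pc(1,0)$ which restricts isomorphically onto the odd cohomology of $\Nf$. Let $E\subset\Pc$ be the $\Sb$-module which vanishes in the stable types and is given otherwise by
\begin{align*}
E(0,0)&:=\bigoplus_{k\geq0}\Q\,\kappa_2^k, & E(0,1)&:=\bigoplus_{k\geq0}\Q\,\psi_1^k,\\
E(0,2)&:=\bigoplus_{k\geq0}\Q\,\ell_k, & E(1,0)&:=\Q\cdot1\oplus E^{\mathrm{cusp}}.
\end{align*}
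The space $E(0,2)$ is invariant under $\Sb_2$ by Lemma \ref{Slemma}(b). By Lemmas \ref{coproduct} and \ref{st}, the inclusion of $E$ and the maps $\sta^*$ define a morphism of modular operads
$$
\Phi:\Dc\langle E\rangle\to\Pc .
$$

\begin{theorem}\label{main}
The morphism $\Phi$ is surjective. It is bijective in every type $(g,n)\neq(1,0)$. In type $(1,0)$ its kernel has the basis $\tr\ell_2,\tr\ell_4,\tr\ell_6,\dots$.
\end{theorem}

\begin{proof}
For a reduced graph $\Gamma$ let $P_\Gamma$ be the corresponding summand of $\Dc\langle E\rangle$. Assume that $\Gamma$ is not the single vertex of type $(1,0)$. For $x\in\Dc(g,n)$ the class $\sta^*x$ restricts to $x$ on $\Mb_{g,n}$. For $n\leq2$ the restriction $E(0,n)\to H^*(\Mf^{\sm}_{0,n})$ is an equivariant isomorphism by \eqref{smooth}, since $\odot$-products vanish on smooth curves. The K\"unneth formula and Lemma \ref{strata} therefore give isomorphisms
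$$
P_\Gamma\cong H^*(\Mf_\Gamma^\circ)_{\Aut\Gamma}\cong H^*(Z_\Gamma),
$$
the second one being the push-forward. Let $a=w(\Gamma)$. By Lemma \ref{strata} the classes in $\Phi(P_\Gamma)$ vanish on $U_{a-1}$. On $U_a$ the map $\Phi$ agrees, under these isomorphisms, with the Gysin map of $Z_\Gamma$.

Let $(g,n)\neq(1,0)$. It follows from Lemma \ref{gysin}, by induction on $a$, that
$$
\bigoplus_{w(\Gamma)\leq a}P_\Gamma\to H^*(U_a)
$$
is bijective. By \eqref{limit} so is $\Phi$.

Now let $(g,n)=(1,0)$. The two graphs of weight at most one contribute $E(1,0)$ and the coinvariants $E(0,2)_{\Sb_2}$. The latter space has the basis $\tr\ell_k$ with $k$ even. By Lemma \ref{N} the subspace $E(1,0)\oplus\Q\tr\ell_0$ maps bijectively onto $H^*(U_1)$. The same induction, starting at $a=1$, shows that
$$
E(1,0)\oplus\Q\tr\ell_0\oplus\bigoplus_{w(\Gamma)\geq2}P_\Gamma
$$
maps bijectively onto $\Pc(1,0)$. The remaining basis elements $\tr\ell_2,\tr\ell_4,\dots$ map to zero by Proposition \ref{trace}.
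\end{proof}

\begin{theorem}\label{algebras}
An algebra $\rho:\Pc\to\Ec[H,b]$ is the same as a collection of the following independent data:
\begin{enumerate}
\item[(i)] a cohomological field theory on $(H,b)$;
\item[(ii)] a series $S(z)=\id+S_1z^{-1}+S_2z^{-2}+\cdots$ of even endomorphisms of $H$ with
$$
S^*(-z)S(z)=\id,\qquad\str\log S(z)=z^{-1}\str S_1;
$$
\item[(iii)] even vectors $\nu_0,\nu_1,\ldots\in H$;
\item[(iv)] scalars $c_0,c_1,\ldots\in\Lambda$ and one further scalar $c\in\Lambda$.
\end{enumerate}
These are the values of $\rho$ on $\Dc$, on the series $S(z)$, on the classes $\psi_1^k\in\Pc(0,1)$, on the classes $\kappa_2^k\in\Pc(0,0)$ and on $1\in\Pc(1,0)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{coproduct}, an algebra is a cohomological field theory together with an even equivariant map $\rho:E\to\Ec[H,b]$ such that $\str\rho(\ell_k)=0$ for even $k\geq2$. Such a map vanishes on the odd space $E^{\mathrm{cusp}}$, since $\Lambda$ is even. Equivariance means that $\rho(\ell_k)^*=(-1)^k\rho(\ell_k)$. This is equivalent to the first condition in (ii) for the exponential of $\sum\rho(\ell_k)z^{-k-1}$. It implies $\str\rho(\ell_k)=0$ for odd $k$, so the remaining relations are equivalent to the second condition.
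\end{proof}

\begin{corollary}
Every cohomological field theory extends to an algebra over $\Pc$.
\end{corollary}

\begin{proof}
Take $S(z)=\id$ and arbitrary data (iii) and (iv).
\end{proof}

\section{Gravitational correlators}\label{s:GW}

Let $V$ be a smooth projective variety. Let $\Lambda$ be its Novikov ring, which consists of formal sums of symbols $q^\beta$ over the numerical classes of effective $1$-cycles. Put $H:=H_*(V,\Lambda)$, and let $b$ be the intersection pairing. Let $\mu:\Mb_{g,n}(V,\beta)\to\Mf_{g,n}$ be the morphism which forgets the map and does not stabilise the curve. For $x\in\Pc(g,n)$ we define
$$
\rho_V(x):=\sum_\beta q^\beta\,\ev_*\bigl(\mu^*x\cap[\Mb_{g,n}(V,\beta)]^{\vir}\bigr)\in H^{\otimes n}.
$$
The morphism $\mu$ need not be proper, but we only use it to pull back cohomology classes.

\begin{theorem}\label{GW}
The maps $\rho_V$ form an algebra $\Pc\to\Ec[H,b]$. Its restriction to $\Dc$ is the Gromov--Witten cohomological field theory of $V$. For all $g,n\geq0$ and $\alpha_i\in H^*(V)$ we have
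$$
\Bigl\langle\rho_V\Bigl(\prod_i\psi_i^{d_i}\phi_i^{e_i}\Bigr),\alpha_1\otimes\dots\otimes\alpha_n\Bigr\rangle
=\sum_\beta q^\beta\int_{[\Mb_{g,n}(V,\beta)]^{\vir}}\prod_i\psi_i^{d_i}\phi_i^{e_i}\ev_i^*\alpha_i,
$$
where all $e_i$ are zero if $(g,n)$ is unstable.
\end{theorem}

The integrals on the right are the \emph{generalised gravitational correlators}.

\begin{proof}
Equivariance is clear. The last two assertions hold because $\sta\circ\mu$ is the usual stabilisation morphism and $\mu^*\psi_i$ is the usual descendant class. It remains to check the composition along a graph $\Gamma$ with one edge.

Put $X:=\Mb_{g,n}(V,\beta)$ and $X_\Gamma:=X\times_{\Mf_{g,n}}\Mf_\Gamma$, with projections $\xi'$ to $X$ and $\mu'$ to $\Mf_\Gamma$. Let $X'$ be the stack of stable maps of total class $\beta$ from the curves obtained by cutting the edge. If the edge is a loop, then $X'=\Mb_{g-1,n+2}(V,\beta)$. Otherwise $X'$ is a disjoint union, over $\beta_1+\beta_2=\beta$, of products of two spaces of stable maps. A map is stable if and only if it is stable after cutting a node. Hence $X_\Gamma=X'\times_{V\times V}V$, whether or not the vertices of $\Gamma$ are stable.

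The class $[X]^{\vir}$ is defined by an obstruction theory relative to $\Mf_{g,n}$, and $\xi_\Gamma$ is a regular local immersion. By \cite[Proposition 7.2]{BF}, the class $\xi_\Gamma^![X]^{\vir}$ is the virtual class of the induced obstruction theory on $X_\Gamma$ relative to $\Mf_\Gamma$. By the axioms for cutting edges and for products proved in \cite{Be}, this class is $\Delta^![X']^{\vir}$, where $\Delta$ is the diagonal of $V$ and the virtual class of a product is the product of the virtual classes. Base change for Gysin maps now gives, for $x\in H^*(\Mf_\Gamma)$,
$$
\mu^*\xi_{\Gamma*}x\cap[X]^{\vir}=\xi'_*\bigl(\mu'^*x\cap\Delta^![X']^{\vir}\bigr).
$$
We push this forward to $V^n$ and sum over $\beta$. Since $\Delta^!$ followed by the degree is the pairing $b$, the right hand side becomes the composition along $\Gamma$ in $\Ec[H,b]$.
\end{proof}

\begin{remark}
For $\rho_V$ the series in Theorem \ref{algebras}(ii) is the $S$-matrix of \cite{Gi} at the origin, and the $\nu_k$ are the one-point descendants. Lemma \ref{descendant} becomes the formula of \cite{KM}. The second condition in (ii) says that the Berezinian of $S(z)$ is $\exp(z^{-1}\str S_1)$. For $\rho_V$ this can also be obtained from Liouville's formula for the quantum differential equation. By Theorem \ref{algebras} it holds in every algebra over $\Pc$.
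\end{remark}

\section{Faithfulness in genus zero}\label{s:faithful}

\begin{theorem}\label{faithful}
Let $n\geq0$ and let $x\in\Pc(0,n)$ be non-zero. Then there is a smooth projective variety $V$ with $\rho_V(x)\neq0$.
\end{theorem}

The variety $V$ will be the total space of a family of curves. We call a family $\pi:V\to B$ of $n$-pointed prestable curves of genus zero \emph{good} if $V$ and $B$ are smooth, projective and connected, and if the components of each fibre are linearly independent modulo numerical equivalence on $V$. We denote the sections by $\sigma_i$, the classifying morphism by $f:B\to\Mf_{0,n}$, and the class of a fibre by $\beta$.

\begin{lemma}\label{fibre}
Let $V\to B$ be a good family, $x\in\Pc(0,n)$ and $\gamma\in H^*(B)$. If $n\geq1$, then
$$
\int_{[\Mb_{0,n}(V,\beta)]^{\vir}}\mu^*x\cdot\ev_1^*\pi^*\gamma\cdot\prod_{i=1}^n\ev_i^*[\sigma_i]=\int_Bf^*x\cdot\gamma .
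$$
If $n=0$, then $\int_{[\Mb_{0,0}(V,\beta)]^{\vir}}\mu^*x=\int_Bf^*x$.
\end{lemma}

\begin{proof}
Let $C\to V$ be an unmarked stable map of genus zero and class $\beta$. As $\pi_*\beta=0$, its image lies in a fibre $V_s$. As the family is good, it has degree one over each component of $V_s$. A maximal connected contracted subcurve of $C$ would meet at least three other components. These would map onto three different components of $V_s$ through one point, which is impossible. So the components of $C$ map isomorphically onto those of $V_s$. The two dual graphs are trees with the same number of vertices, and hence $C\to V_s$ is an isomorphism.

The normal bundle of $V_s$ is trivial with fibre $T_sB$, and has no higher cohomology. Thus $\Mb_{0,0}(V,\beta)$ is unobstructed and isomorphic to $B$. This proves the case $n=0$. It also shows that the virtual class of $\Mb_{0,n}(V,\beta)$ is the fundamental class, being the flat pull-back of $[B]$.

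The sections are disjoint and avoid the nodes. So a stable map which sends its $i$-th point into $\sigma_i$ for every $i$ has no contracted component. Near such a map, $\Mb_{0,n}(V,\beta)$ is the space of $n$ distinct smooth points on a fibre of $\pi$. The divisors $\ev_i^{-1}(\sigma_i)$ therefore meet transversally in a copy of $B$, on which $\mu$ restricts to $f$.
\end{proof}

\begin{lemma}\label{family}
Let $x\in H^{2d}(\Mf_{0,n})$ be non-zero. Then there are a good family over some $B$ and an algebraic class $\gamma$ on $B$ with $\int_Bf^*x\cdot\gamma\neq0$.
\end{lemma}

\begin{proof}
By Corollary \ref{detect} there is a reduced tree $\Gamma$ such that $x$ is non-zero on $\Mf_\Gamma^\circ$. Let $v_1,\dots,v_k$ be its unstable vertices, and choose $N>d+1$. Put
$$
B:=\Mb_{0,n}\bigl((\Pp^N)^k,(1,\dots,1)\bigr),\qquad V:=\Mb_{0,n+1}\bigl((\Pp^N)^k,(1,\dots,1)\bigr).
$$
The target is convex, and stable maps of this multidegree have no non-trivial automorphisms. By \cite[Theorems 1--3]{FP}, both spaces are smooth and projective and their boundaries are normal crossing divisors. The morphism $V\to B$ is the universal curve. If necessary we pass to a connected component at the end.

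We show that this family is good. A node $e$ of a fibre splits the markings and the $k$ degrees into two parts. By stability, different nodes of the fibre give different splittings. Let $D_e\subset V$ be the boundary divisor defined by the splitting of $e$, with the last marking placed on a chosen side. It has degree $-1$ and $+1$ on the two components of the fibre through $e$, and degree zero on the other components. So in a numerical relation between the components, adjacent components have equal coefficients. All coefficients are then equal, and they vanish since $V$ is projective.

The lines through a fixed point of $\Pp^N$ form a $\Pp^1$-bundle $\Pp(\Oo\oplus\Oo(-1))$ over $\Pp^{N-1}$ with two disjoint sections. Marking $n(v_i)$ of these sections gives a morphism $\Pp^{N-1}\to\Mf^{\sm}_{0,n(v_i)}$. If $\eta$ is the hyperplane class, the generator in \eqref{smooth} pulls back to $\pm\eta$ or to $-2\eta^2$. We obtain a morphism
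$$
Y:=\prod_{v\text{ stable}}\Mb_{0,n(v)}\times(\Pp^{N-1})^k\to\Mf_\Gamma^\circ
$$
which is injective on $H^{2d}$. The glued family of curves over $Y$ maps to $(\Pp^N)^k$. The $i$-th coordinate of this map embeds the component $v_i$ as the given line, and contracts each subcurve attached to it. These maps are stable, so $Y\to\Mf_{0,n}$ factors through $B$. The cohomology of $Y$ is algebraic \cite{Ke}. By Poincar\'e duality some algebraic class on $Y$ pairs non-trivially with $x$, and we let $\gamma$ be its push-forward to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{faithful}]
By Theorem \ref{main} and \cite{Ke} all classes in $\Pc(0,n)$ are even. Apply Lemma \ref{family} to a non-zero homogeneous component of $x$, with $\gamma$ of complementary degree. Then $\int_Bf^*x\cdot\gamma\neq0$. For $n\geq1$ the theorem follows from Lemma \ref{fibre}.

For $n=0$ there is no marking to carry $\gamma$, so we change the base. Since $\gamma$ is algebraic, we may assume that it is a component of the Chern character of a vector bundle. Let $p:B_1\to B$ be the flag bundle of this bundle. Then $p^*\gamma$ is a polynomial in divisor classes, and there is a polynomial $\zeta$ in divisor classes with $p_*\zeta=1$. Expanding $\zeta\cdot p^*\gamma$, we find very ample divisors $D_1,\dots,D_r$ on $B_1$ with
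$$
\int_{B_1}p^*f^*x\cdot D_1\cdots D_r\neq0 .
$$
By Bertini's theorem a general complete intersection $B_2\subset B_1$ of this type is smooth, and so is its preimage in the smooth variety $V\times_BB_1$. The integral of $x$ over some connected component of $B_2$ is non-zero. The family over this component is good, since the components of its fibres remain independent after push-forward to $V$. Lemma \ref{fibre} applies to it.
\end{proof}

\begin{remark}\label{genusone}
The theorem does not extend to genus one. The cusp form of weight $12$ gives non-zero classes of degree $21$ in $E^{\mathrm{cusp}}\subset\Pc(1,0)$, and every $\rho_V$ kills them because they are odd.
\end{remark}

\section{The conjectures of Kausz}\label{s:Kausz}

Let $\Mf_{0,n}^{\sst}\subset\Mf_{0,n}$ be the open substack of semistable curves, on which every component has at least two special points. We recall what we need about the cyclic operad $\Kc$ of \cite[\S9]{Ka}, which is denoted there by $A\widetilde{\mathcal M}_0$. We index its components by the number of marked points, and number these points from $1$. There is a graded ring $R=\Q\oplus R_+$, with $\dim R_d=2^{d-1}$ for $d\geq1$, such that
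$$
\Kc(2)=A^*(\Mf^{\sst}_{0,2})=R[t_0],\qquad\Kc(n)=A^*(\Mb_{0,n})\otimes R^{\otimes n}\quad(n\geq3).
$$
We identify $A^*(\Mb_{0,n})$ with $\Dc(0,n)$ by \cite{Ke}. The operad has the following properties.

\begin{enumerate}
\item[(K1)] The product $\odot$ on $\Kc(2)$ is the push-forward by clutching. The cotangent class $\tau$ at the second point is congruent to $t_0$ modulo $R_+$. The products $\tau^{a_1}\odot\dots\odot\tau^{a_r}$ span $\Kc(2)$ \cite[Corollary 8.7]{Ka}.
\item[(K2)] The product $f\odot g$ is $\Q[t_0]$-linear in $f$ and lies in $R_+[t_0]$ \cite[Proposition 8.1]{Ka}. For $n\geq3$, the operation $\circ_jg$ on $\Kc(n)$ replaces the $j$-th factor $f_j\in R$ by $f_j\odot g$, and then substitutes the cotangent class of $\Mb_{0,n}$ at the $j$-th point for $t_0$.
\item[(K3)] The composition of two elements with at least three points vanishes if one of the two factors at the glued points lies in $R_+$. The maps $F(x):=x\otimes1^{\otimes n}$ form a morphism from the genus zero part of $\Dc$ to $\Kc$.
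\item[(K4)] There are classes $\tilde\psi_i,\tilde\phi_i\in\Kc(n)$. For $n\geq3$, the class $\tilde\phi_i$ is the image under $F$ of the cotangent class, and the monomials in these classes satisfy \eqref{recursion} with $\tau^{d-1}$ in place of $S_d$ \cite[Proposition 10.8]{Ka}. For $n=2$ the $\tilde\psi_i$ are the cotangent classes.
\end{enumerate}

Conjectures 11.3 and 11.4 of \cite{Ka} together make the following assertion for every $V$.

\begin{enumerate}
\item[(C)] There is a morphism of cyclic operads $\It:\Kc\to\Ec[H,b]$ with even values, such that $\It\circ F$ is the Gromov--Witten theory of $V$ in genus zero and $\It(\prod_i\tilde\psi_i^{d_i}\tilde\phi_i^{e_i})$ is the generating series of the generalised gravitational correlators (with $e_i=0$ if $n=2$).
\end{enumerate}

Here the target is the genus zero part of $\Ec[H,b]$. The choice of completion in the definition of $\Lambda$ plays no role below.

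Let $\Qc$ be the genus zero part of the suboperad of $\Pc$ generated by $\Dc$ and the $\ell_k$. By Theorem \ref{main}, $\Qc(n)$ is the direct sum of the $P_\Gamma$ over the reduced trees whose vertices have valence at least two. The corresponding strata $Z_\Gamma$ make up $\Mf^{\sst}_{0,n}$. The induction in the proof of Theorem \ref{main}, applied to this open substack, shows that restriction is an isomorphism of cyclic operads
$$
\Qc(n)\cong H^*(\Mf^{\sst}_{0,n})\qquad(n\geq2).
$$
We write $\Qc=\Qc'\oplus J$, where $\Qc'$ is the sum over the trees with at most one stable vertex and $J$ is the sum over the others. Then $\Qc'$ is closed under composition with elements of $\Qc(2)$. It contains the monomials in the $\psi_i$ and $\phi_i$, by Lemmas \ref{Slemma}(a) and \ref{descendant}.

\begin{proposition}\label{quotient}
There is a surjective morphism of cyclic operads $\Pi:\Qc\to\Kc$ with kernel $J$. It extends $F$, and maps $\prod_i\psi_i^{d_i}\phi_i^{e_i}$ to $\prod_i\tilde\psi_i^{d_i}\tilde\phi_i^{e_i}$.
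\end{proposition}

\begin{proof}
The algebra $\Qc(2)$ is free on the $\ell_k$, and hence also on the $p_{0,k}$. The cycle class map $\Kc(2)\to\Qc(2)$ respects $\odot$ and the involution. It sends the spanning set in (K1) to a basis, so it is an isomorphism. By Lemma \ref{coproduct}, its inverse and $F$ define a morphism $\Pi:\Qc\to\Kc$. The assertion about monomials is clear for $n=2$. For $n\geq3$ it follows by induction from \eqref{recursion} and (K4).

A reduced tree with two stable vertices contains two stable vertices joined by a non-empty chain of vertices of type $(0,2)$. So $J$ is spanned by elements $(x\circ_jg)\circ_jy$, up to renumbering, where $g\in\Qc(2)$ and $x,y$ have at least three points. By (K2) and (K3) these are killed by $\Pi$.

Let $n\geq3$. We claim that $\Pi(\Qc'(n))=\Kc(n)$. Expand an element $u\in R_+$ in the products of (K1). The terms with $r=1$ do not occur: modulo $R_+[t_0]$ they become the independent elements $t_0^a$, while $u$ and the other terms become zero. Hence $u$ is a sum of products $f\odot g$. By (K2), an element of $\Kc(n)$ with $j$-th factor $u$ is then a sum of elements $x\circ_jg$ with $x$ of smaller degree. The claim follows by induction on the degree.

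Finally we have
$$
\Qc'(n)\cong\Dc(0,n)\otimes\bigl(\Q\,\id\oplus\Qc(2)\bigr)^{\otimes n}.
$$
The part of $\Qc(2)$ of codimension $d$ has dimension $2^d=\dim R_{d+1}$, and attaching it to a leg raises the codimension by $d+1$. So $\Qc'(n)$ and $\Kc(n)$ have the same dimension in each codimension, and $\Pi$ is bijective on $\Qc'$.
\end{proof}

\begin{theorem}\label{conj}
Let $s:\Kc\to\Qc'$ be the inverse of $\Pi|_{\Qc'}$.
\begin{enumerate}
\item[(a)] For every $V$ the maps $\rho_V\circ s$ have all the properties required in {\rm(C)}, except possibly compatibility with the composition of two elements having at least three points each. They are the only such maps.
\item[(b)] Assertion {\rm(C)} holds for $V$ if and only if all two-point gravitational correlators of $V$ of genus zero vanish. In particular it is false for $V=\Pp^N$, $N\geq1$.
\item[(c)] If the compositions in $\Kc$ of two elements with at least three points are replaced by any other maps, then {\rm(C)} is still false for some $V$.
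\item[(d)] With $\Qc$ in place of $\Kc$, assertion {\rm(C)} is true for every $V$. No proper quotient of $\Qc$ has this property.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The map $s$ is equivariant and commutes with composition with two-pointed elements. So the first assertion follows from Theorem \ref{GW} and Proposition \ref{quotient}. Under these compositions $\Kc$ is generated by the image of $F$ and the classes $\tau^a$. On these elements the values are prescribed by (C), which gives uniqueness.

(b) If the two-point correlators vanish, then $\rho_V$ kills $\Qc(2)$ and hence $J$. It then descends to a morphism on $\Kc$, which satisfies (C).

Conversely, assume (C). The morphisms $\It\circ\Pi$ and $\rho_V$ agree on the generators of $\Qc$ by (a). So they are equal, and $\rho_V(J)=0$. Let $m$ be the fundamental class in $\Qc(3)$, and consider
$$
y_{a,b}:=(m\circ_3p_{a,b})\circ_3m\in J(4).
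$$
By the fundamental class axiom, the value of $\rho_V(m)$ on $\alpha\otimes1\otimes\gamma$ is $\int_V\alpha\gamma$. Hence the value of $\rho_V(y_{a,b})$ on $\alpha\otimes1\otimes\alpha'\otimes1$ is, up to sign, the value of $\rho_V(p_{a,b})$ on $\alpha\otimes\alpha'$. So all two-point correlators vanish. This fails for $\Pp^N$, since there is one line through two points.

(c) Let $y\in\Kc(4)$ be the element $(m\circ_3p_{0,0})\circ_3m$, computed with the new composition. Suppose that (C) holds for all $V$. By (a) we have $\It=\rho_V\circ s$, and so $\rho_V(s(y))=\rho_V(y_{0,0})$ for all $V$. Theorem \ref{faithful} gives $s(y)=y_{0,0}$. But $s(y)$ lies in $\Qc'$, whereas $y_{0,0}$ is a non-zero element of $J$ by Theorem \ref{main}.

(d) The restriction of $\rho_V$ to $\Qc$ has the required properties by Theorem \ref{GW}. These properties determine it on the generators of $\Qc$. By Theorem \ref{faithful} the morphisms $\rho_V$ have no common kernel, so they do not all factor through a proper quotient.
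\end{proof}

\begin{thebibliography}{FTY}

\bibitem[AB]{AB} M.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[BS1]{BS1} Y.~Bae, J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J.~Skowera, Forum Math. Sigma 10 (2022); arXiv:2012.09887.

\bibitem[BS2]{BS2} Y.~Bae, J.~Schmitt, \emph{Chow rings of stacks of prestable curves II}, J. Reine Angew. Math. 800 (2023); arXiv:2107.09192.

\bibitem[Be]{Be} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[BF]{BF} K.~Behrend, B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[CF]{CF} C.~Consani, C.~Faber, \emph{On the cusp form motives in genus 1 and level 1}, arXiv:math/0504418.

\bibitem[FP]{FP} W.~Fulton, R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

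\bibitem[FTY]{FTY} M.~Furusawa, M.~Tezuka, N.~Yagita, \emph{On the cohomology of classifying spaces of torus bundles and automorphic forms}, J. London Math. Soc. (2) 37 (1988), 520--534.

\bibitem[GK]{GK} E.~Getzler, M.~Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), 65--126.

\bibitem[Gi]{Gi} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem[GZ]{GZ} S.~Guo, Q.~Zhang, \emph{Cohomological field theory with vacuum and its Virasoro constraints}, arXiv:2502.18895.

\bibitem[Ka]{Ka} I.~Kausz, \emph{A cyclic operad in the category of Artin stacks and gravitational correlators}, arXiv:0802.3675.

\bibitem[Ke]{Ke} S.~Keel, \emph{Intersection theory of moduli space of stable $N$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992), 545--574.

\bibitem[KM]{KM} M.~Kontsevich, Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998), 385--398.

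\bibitem[LM1]{LM1} A.~Losev, Yu.~Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. 48 (2000), 443--472.

\bibitem[LM2]{LM2} A.~Losev, Yu.~Manin, \emph{Extended modular operad}, arXiv:math/0301003.

\bibitem[Ma]{Ma} Yu.~Manin, \emph{Frobenius manifolds, quantum cohomology, and moduli spaces}, Amer. Math. Soc. Colloq. Publ. 47, 1999.

\bibitem[MS]{MS} Yu.~Manin, M.~Smirnov, \emph{Towards motivic quantum cohomology of $\Mb_{0,S}$}, arXiv:1107.4915.

\bibitem[Oe]{Oe} J.~Oesinghaus, \emph{Quasi-symmetric functions and the Chow ring of the stack of expanded pairs}, arXiv:1806.10700.

\bibitem[Ta]{Ta} L.~Taelman, \emph{Characteristic classes for curves of genus one}, arXiv:1410.6708.

\end{thebibliography}

\end{document}
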